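\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Schwarz lemma for non-K\"ahler targets: a distance estimate and a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Royden's Schwarz lemma controls holomorphic maps from a complete K\"ahler manifold with Ricci curvature bounded from below into a K\"ahler manifold with holomorphic sectional curvature at most $K<0$. We study the same maps when the target is an arbitrary Hermitian or almost Hermitian manifold. For domains of complex dimension at most four, we prove a distance estimate with universal constants. In particular, the map is constant if the Ricci curvature is nonnegative. In every dimension, we show that Royden's inequality holds in the mean with its sharp constant, and we determine the case of equality.
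\end{abstract}
\maketitle

\section{Introduction}
Ahlfors \cite{Ah} showed that a negative upper bound for the curvature of a Riemann surface controls every holomorphic map of the unit disc into it. In higher dimensions one has to decide which curvatures of the domain and of the target should enter. The basic answer is due to Yau \cite{Ya}.

\begin{thm}[Yau]\label{Yau}
Let $f:(M,g)\to(N,h)$ be a holomorphic map, where $M$ is complete K\"ahler with $\Ric\geq k$, $k\leq0$, and $N$ is Hermitian with holomorphic bisectional curvature at most $K<0$. Then $\|df\|^2\leq k/K$.
\end{thm}

Here $\|df\|^2=\tr_gf^*h$. Royden \cite{Ro} weakened the curvature hypothesis on $N$, at the price of the K\"ahler condition.

\begin{thm}[Royden]\label{Roy}
Let $M$ be as in Theorem \ref{Yau} and let $N$ be K\"ahler with holomorphic sectional curvature $H_N\leq K<0$. Then a holomorphic map $f:M\to N$ of maximal rank $d$ satisfies
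\begin{align}\label{roy}
\|df\|^2\leq\frac{2d}{d+1}\frac kK.
\end{align}
\end{thm}

For $k=0$ both results are Liouville theorems. It has remained open whether such a Schwarz lemma, or even the Liouville theorem, holds when $N$ is only Hermitian with $H_N\leq K<0$. The obstacle is that $H_N$ then determines only the symmetrized curvature tensor, while the Chern--Lu formula involves other components.

Yang and Zheng \cite{YZ} got around this by introducing the real bisectional curvature, whose negativity is a stronger condition. Broder and Stanfield \cite{BS} refined their lemma so that $H_N$ suffices when $h$ is pluriclosed. Tosatti \cite{To} extended Theorem \ref{Yau} to almost Hermitian manifolds, keeping the bisectional curvature. A second group of lemmas \cite{CCL,Ro,Ni,CN} compares $H_N$ with the holomorphic sectional curvature of $M$, and \cite{Ro,CN} allow non-K\"ahler targets. Their constants are not controlled by the Ricci curvature. For instance, they give no Liouville theorem on a Ricci-flat manifold that is not flat.

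Our main result uses only $\Ric$ on the domain and only $H_N$ on the target.

\begin{thm}\label{main}
Let $(M,g)$ be a complete K\"ahler manifold of complex dimension $m\leq4$ with $\Ric\geq k$, $k\leq 0$. Let $(N,J_N,h)$ be an almost Hermitian manifold with $H_N\leq K<0$. Then for every holomorphic map $f:M\to N$ and all $x,y\in M$,
$$d_N(f(x),f(y))\leq\frac{C}{\sqrt{|K|}}\max\{\ell,\ell^{\alpha}\},\qquad \ell=\sqrt{|k|}\,d_M(x,y),$$
where $C>0$ and $\alpha\in(0,1)$ depend only on $m$.
\end{thm}

The target need not be complete, and nothing is assumed about its torsion. On the domain we assume no bound on the sectional curvature, the volume of balls or the injectivity radius. The case $k=0$ settles the Liouville problem in these dimensions.

\begin{cor}\label{liou}
Every holomorphic map from a complete K\"ahler manifold of complex dimension at most four with nonnegative Ricci curvature into an almost Hermitian manifold with $H_N\leq K<0$ is constant.
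\end{cor}

Theorem \ref{main} comes from an integral estimate which holds in all dimensions.

\begin{thm}\label{Lp}
Let $M$, $N$ and $f$ be as in Theorem \ref{main}, but with $m$ arbitrary. Put $p=4+\frac1{72m}$ if $m\leq4$ and $p=3+\frac1{72m}$ if $m\geq5$. Then for all $x\in M$ and $R>0$,
$$\int_{B(x,R)}\|df\|^{2p}\leq C(m)\left(\frac{|k|+R^{-2}}{|K|}\right)^{p}\Vol B(x,2R).$$
\end{thm}

Letting $R\to\infty$ gives the following.

\begin{cor}\label{liou2}
Corollary \ref{liou} holds in every dimension if $\Vol B(x,R)=O(R^6)$ as $R\to\infty$.
\end{cor}

We also show that Royden's constant survives in the mean.

\begin{thm}\label{sharp}
Let $M$, $N$ and $f$ be as in Theorem \ref{Lp}, and let $d$ be the maximal rank of $df$. Suppose that $\int_M\|df\|^2<\infty$, which is automatic if $M$ has finite volume. Then
\begin{align}\label{mean}
\int_M\|df\|^4\leq\frac{2d}{d+1}\frac kK\int_M\|df\|^2.
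\end{align}
If $f$ is not constant and equality holds, then \eqref{roy} is an equality everywhere and $f^*h$ is parallel. Moreover, $f$ sends geodesics to geodesics of the Chern connection, and the universal cover of $M$ is a product $M_1\times M_2$, where $M_1$ is a complex hyperbolic space of dimension $d$ and $TM_2=\ker df$.
\end{thm}

The identity map of a compact ball quotient gives equality. For K\"ahler targets, the case of equality in \eqref{roy} was treated by Chen and Nie \cite{CN}. Hermitian metrics with a sign condition on the holomorphic sectional curvature have recently been studied on compact manifolds by Tang \cite{Ta}, Qin and Tian \cite{QT} and Wan \cite{Wa}. Theorem \ref{sharp} for the identity map of a compact manifold is close to that work, and we claim no novelty for that case.

Our results fall short of a full extension of Theorem \ref{Roy} in two ways. We obtain no pointwise bound for $\|df\|$, and for $m\geq5$ the Liouville theorem is proved only under the growth condition of Corollary \ref{liou2}.

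The proof begins, as in \cite{Ro} and \cite{CN}, by restricting $f$ to holomorphic discs with a prescribed $2$-jet. This gives one differential inequality for $f^*h$ in each direction. We average these inequalities with weights that depend on the eigenvalues of $f^*h$, so that the second order terms form a divergence. Such weights bring in the bisectional curvature of $M$. We remove it with the commutation formula behind the Bochner identity for $(1,1)$-forms \cite{BG}. The weights are chosen so that this step also produces a positive term controlling the torsion of $f^*h$, which lets us multiply by powers of $\|df\|$.

Section 2 fixes the notation. Section 3 contains the computation on discs and the averaging. Theorem \ref{Lp} is proved in section 4, Theorem \ref{main} in section 5 and Theorem \ref{sharp} in section 6. All manifolds are connected, and $C$ denotes positive constants depending only on $m$.

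\section{Preliminaries}
Let $(N,J_N,h)$ be an almost Hermitian manifold. Its Chern connection $\na$ is the unique connection that preserves $J_N$ and $h$ and whose torsion $T$ has no $(1,1)$ part (see \cite{To}). We extend all tensors complex linearly and write $|\xi|^2=h(\xi,\bar\xi)$ for $\xi\in T^{1,0}N$. With
$$R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]},\qquad R(X,Y,Z,W)=h(R(X,Y)Z,W),$$
the holomorphic sectional curvature is $H_N(\xi)=R(\xi,\bar\xi,\xi,\bar\xi)/|\xi|^4$. From now on $R^N$ denotes the curvature of $N$ and $R$ that of the K\"ahler manifold $M$. In a unitary frame $\{e_i\}$ of $T^{1,0}M$ we have $R_{i\bar aa\bar i}=R_{i\bar ia\bar a}=R_{a\bar ai\bar i}$ and $\Ric(e_i,\bar e_i)=\sum_aR_{i\bar ia\bar a}$.

Let $f:M\to N$ be holomorphic, that is, $df\circ J=J_N\circ df$. Put $\na df(X,Y)=\na_X(df(Y))-df(\na_XY)$. Since $M$ has no torsion,
\begin{align}\label{tors}
\na df(X,Y)-\na df(Y,X)=T(df(X),df(Y)).
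\end{align}
Take $X=\xi$ and $Y=\bar\eta$ with $\xi,\eta\in T^{1,0}M$. The right side vanishes and the two terms on the left have opposite types. Hence
\begin{align}\label{pluri}
\na df(\xi,\bar\eta)=\na df(\bar\eta,\xi)=0.
\end{align}
We write
$$\be=f^*h,\qquad u=\|df\|^2=\sum_a\be_{a\bar a},\qquad \sigma(\xi,\eta)=\tfrac12\big(\na df(\xi,\eta)+\na df(\eta,\xi)\big),$$
and $\sigma_{ia}=\sigma(e_i,e_a)$. Covariant derivatives are denoted by $\be_{a\bar b,i}=\na_i\be_{a\bar b}$ and $\be_{a\bar b,i\bar j}=\na_{\bar j}\na_i\be_{a\bar b}$, and $|\na\be|^2=\sum|\be_{a\bar b,i}|^2$. By \eqref{pluri},
\begin{align}\label{dbeta}
\be_{a\bar b,i}=h\big(\na df(e_i,e_a),\ov{df(e_b)}\big).
\end{align}

At any given point we choose the frame so that $\be_{a\bar b}=\la_a\delta_{ab}$. Then $\la_a\geq0$ and $u=\sum\la_a$. Set
$$s_{iab}=\be_{a\bar b,i}+\be_{i\bar b,a},\qquad t_{iab}=\be_{a\bar b,i}-\be_{i\bar b,a}.$$
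If $\la_b=0$, then $s_{iab}=t_{iab}=0$ by \eqref{dbeta}, and such terms are omitted from all sums that have $\la_b$ in a denominator. The vectors $df(e_b)/\sqrt{\la_b}$ with $\la_b>0$ are orthonormal, so
\begin{align}\label{bessel}
|\sigma_{ia}|^2\geq\sum_b\frac{|s_{iab}|^2}{4\la_b}.
\end{align}

For $(1,0)$-forms we put $\langle A,B\rangle=\sum A_j\ov{B_j}$ and $\dv A=\sum A_{j,\bar j}$. As $M$ is K\"ahler, $\int_M\dv A=0$ when $A$ is $C^1$ with compact support.

Finally, we need the Bishop--Gromov comparison and Buser's inequality \cite{Bu} (see also \cite[section 5.6]{SC}).

\begin{prop}\label{buser}
Let $M$ be a complete Riemannian manifold of real dimension $2m$ with $\Ric\geq-R^{-2}$. For $z\in M$, $0<r\leq r'\leq2R$ and any locally Lipschitz function $w$,
$$\Vol B(z,r')\leq C\Big(\frac{r'}r\Big)^{2m}\Vol B(z,r),\qquad\int_{B(z,r)}|w-w_{z,r}|\leq Cr\int_{B(z,r)}|\na w|,$$
where $w_{z,r}$ is the mean of $w$ over $B(z,r)$.
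\end{prop}

\section{Holomorphic sectional curvature and the pull back metric}
Assume from now on that $H_N\leq K<0$. For $\xi\in T^{1,0}M$ put
$$G(\xi)=K|df(\xi)|^4-R^N\big(df(\xi),\ov{df(\xi)},df(\xi),\ov{df(\xi)}\big)\geq0.$$

\begin{prop}\label{disc}
For every $\xi=\sum\xi^ie_i\in T^{1,0}M$,
$$\sum\be_{a\bar b,i\bar j}\,\xi^i\bar\xi^j\xi^a\bar\xi^b=|\sigma(\xi,\xi)|^2+|K|\,\be(\xi,\bar\xi)^2+G(\xi)+\be\big(R(\xi,\bar\xi)\xi,\bar\xi\big).$$
\end{prop}

\begin{proof}
In holomorphic normal coordinates at the base point of $\xi$, let $\varphi(z)=z\xi$ for small $z\in\mathbb C$. Then $\varphi_z(0)=\xi$, $\na_z\varphi_z(0)=0$ and $\na_{\bar z}\varphi_z\equiv0$. Let $F=f\circ\varphi$. We have $\na_zF_z(0)=\sigma(\xi,\xi)$, and $\na_{\bar z}F_z\equiv0$ by \eqref{pluri}. We differentiate
$$\psi=|F_z|^2=\be(\varphi_z,\varphi_{\bar z})$$
in two ways. First, $\psi_z=h(\na_zF_z,F_{\bar z})$ and $\na_{\bar z}\na_zF_z=-R^N(F_z,F_{\bar z})F_z$. Thus
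$$\psi_{z\bar z}(0)=|\sigma(\xi,\xi)|^2+|K|\,\be(\xi,\bar\xi)^2+G(\xi).$$
Second, $\psi_z=(\na_{\varphi_z}\be)(\varphi_z,\varphi_{\bar z})+\be(\na_z\varphi_z,\varphi_{\bar z})$ and $\na_{\bar z}\na_z\varphi_z=-R(\varphi_z,\varphi_{\bar z})\varphi_z$. Thus
$$\psi_{z\bar z}(0)=\sum\be_{a\bar b,i\bar j}\,\xi^i\bar\xi^j\xi^a\bar\xi^b-\be\big(R(\xi,\bar\xi)\xi,\bar\xi\big).$$
Comparing the two expressions gives the result.
\end{proof}

We now average over $\xi$. The use of random phases goes back to Royden \cite{Ro}.

\begin{prop}\label{avg}
Let either $c_{ia}=1$ for all $i,a$, or $c_{ia}=u-\frac13(\la_i+\la_a)$. There is a nonnegative measure $\nu$ on the tangent space, of full support in the first case, such that
\begin{align}\label{avgeq}
\sum_{i,a}c_{ia}\big(\be_{a\bar a,i\bar i}+\be_{a\bar i,i\bar a}\big)={}&2\sum_{i,a}c_{ia}|\sigma_{ia}|^2+|K|\sum_{i,a}(1+\delta_{ia})c_{ia}\la_i\la_a+\int G\,d\nu\\
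&+\sum_{i,a}c_{ia}(\la_i+\la_a)R_{i\bar ia\bar a}.\notag
\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{disc}, it suffices to find $\nu$ such that, for every tensor $P$,
\begin{align}\label{mom}
\int\sum P_{i\bar ja\bar b}\,\xi^i\bar\xi^j\xi^a\bar\xi^b\,d\nu=\sum_{i,a}c_{ia}(P_{i\bar ia\bar a}+P_{i\bar aa\bar i}).
\end{align}
In the first case we take the standard complex Gaussian measure.

For the second case, given $x\in[0,\infty)^m$, let $\nu_x$ be the distribution of $\xi^i=\sqrt{x_i}\,e^{\sqrt{-1}\theta_i}$ with independent uniform phases $\theta_i$. For this measure the left side of \eqref{mom} equals
$$\sum_ix_i^2P_{i\bar ii\bar i}+\sum_{i\neq a}x_ix_a(P_{i\bar ia\bar a}+P_{i\bar aa\bar i}).$$
So we must write the matrix $(1+\delta_{ia})c_{ia}$ as a nonnegative combination of matrices $x_ix_a$ with $x\in[0,\infty)^m$. With $x^{(b)}_i=1-\frac13\delta_{bi}$ we have
$$(1+\delta_{ia})c_{ia}=\sum_b\la_b\,x^{(b)}_ix^{(b)}_a+\delta_{ia}\Big(u-\frac79\la_i\Big),$$
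which has the required form because $\la_i\leq u$.
\end{proof}

\section{An integral estimate}
In this section we prove Theorem \ref{Lp}. Throughout, $c_{ia}=u-\frac13(\la_i+\la_a)$. Define $(1,0)$-forms on $M$ by
$$A_j=\sum_a\be_{a\bar a,j},\quad B_j=\sum_a\be_{j\bar a,a},\quad\hat A_j=\sum_{a,b}\be_{b\bar a}\be_{a\bar b,j},\quad\hat B_j=\sum_{a,b}\be_{b\bar a}\be_{j\bar b,a}.$$
Note that $A=\partial u$. Let $(\be A)_j=\sum_i\be_{j\bar i}A_i$, define $\be B$ in the same way, and put
$$\Theta=u(A+B)-\frac13\big(\be A+\be B+\hat A+\hat B\big)+\frac23\big(\be B-\hat B\big).$$
This is a smooth form on $M$. In a frame that diagonalizes $\be$,
\begin{align}\label{theta}
\Theta_j=\sum_a\Big(u-\frac23\la_a\Big)s_{jaa}-\frac13\sum_a(\la_j-\la_a)t_{jaa}.
\end{align}
The coefficients of $\be_{a\bar a,j}$ and $\be_{j\bar a,a}$ here are at most $u$ and $\frac43u$ in absolute value. Hence
\begin{align}\label{size}
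|\Theta|\leq3\sqrt m\,u\,|\na\be|,\qquad|A|\leq\sqrt m\,|\na\be|.
\end{align}

\begin{prop}\label{divprop}
We have $\re\dv\Theta\geq Q+\frac13|K|u^3+2ku^2$, where
$$Q=\re\langle A+B,A\rangle-\frac13\re\langle A,B\rangle+\frac13|B|^2+\sum_{i,a,b}\left[\Big(\frac{c_{ia}}{2\la_b}-\frac13\Big)|s_{iab}|^2+\frac16|t_{iab}|^2\right].$$
\end{prop}

\begin{proof}
Let $X=\sum\be_{i\bar b,a}\ov{\be_{a\bar b,i}}$. Then
\begin{align}\label{st}
|\na\be|^2=\frac14\sum\big(|s_{iab}|^2+|t_{iab}|^2\big),\qquad X=\frac14\sum\big(|s_{iab}|^2-|t_{iab}|^2\big).
\end{align}
Using $\be_{b\bar a,\bar j}=\ov{\be_{a\bar b,j}}$, we compute
\begin{align*}
\dv\big(u(A+B)\big)&=u\sum\big(\be_{a\bar a,j\bar j}+\be_{j\bar a,a\bar j}\big)+\langle A+B,A\rangle,\\
\dv(\be A)&=\sum\la_j\be_{a\bar a,j\bar j}+\langle A,B\rangle,\\
\dv\hat A&=\sum\la_a\be_{a\bar a,j\bar j}+|\na\be|^2,\\
\dv(\be B)&=\sum\la_j\be_{j\bar a,a\bar j}+|B|^2,\\
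\dv\hat B&=\sum\la_a\be_{j\bar a,a\bar j}+X.
\end{align*}
The second derivatives coming from the first two terms of $\Theta$ therefore add up to the left side of \eqref{avgeq}.

For the third term, let $Z=\sum(\la_j-\la_a)\na_{\bar j}\na_a\be_{j\bar a}$. Conjugating and exchanging $j$ and $a$ gives $\ov Z=-\sum(\la_j-\la_a)\na_a\na_{\bar j}\be_{j\bar a}$. The Ricci identity reads
$$(\na_a\na_{\bar j}-\na_{\bar j}\na_a)\be_{j\bar a}=(\la_j-\la_a)R_{j\bar ja\bar a}.$$
Consequently
\begin{align}\label{comm}
\re\dv(\be B-\hat B)=|B|^2-X-\frac12\sum_{j,a}(\la_j-\la_a)^2R_{j\bar ja\bar a}.
\end{align}

We now collect terms. By \eqref{avgeq} and \eqref{comm}, the curvature of $M$ enters $\re\dv\Theta$ through
\begin{align*}
\sum_{i,a}\Big[c_{ia}(\la_i+\la_a)-\frac13(\la_i-\la_a)^2\Big]R_{i\bar ia\bar a}&=\sum_{i,a}\Big[u(\la_i+\la_a)-\frac23(\la_i^2+\la_a^2)\Big]R_{i\bar ia\bar a}\\
&=\sum_i\Big(2u\la_i-\frac43\la_i^2\Big)\Ric(e_i,\bar e_i).
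\end{align*}
The coefficients in the last sum are nonnegative and add up to at most $2u^2$, so the sum is at least $2ku^2$. Since $c_{ia}\geq u/3$ and $G\geq0$, the curvature of $N$ contributes at least $\frac13|K|u^3$. The remaining terms are
$$\re\langle A+B,A\rangle-\frac13\re\langle A,B\rangle+\frac13|B|^2-\frac13|\na\be|^2-X+2\sum c_{ia}|\sigma_{ia}|^2.$$
By \eqref{bessel} and \eqref{st}, their sum is at least $Q$.
\end{proof}

The next statement is purely algebraic. Its second part is where the restriction $m\leq4$ enters.

\begin{prop}\label{alg}
At a point where $u>0$,
\begin{itemize}
\item[(i)] $Q\geq\frac13|\na\be|^2$;
\item[(ii)] if $m\leq4$, then $Q+u^{-1}\re\langle\Theta,A\rangle\geq\frac1{12}|\na\be|^2$.
\end{itemize}
\end{prop}

\begin{proof}
Both expressions are quadratic forms in $\na\be$ whose coefficients are homogeneous of degree zero in the $\la_a$. So we may assume $u=1$.

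If $b\notin\{i,a\}$, then $c_{ia}\geq1-\frac23(1-\la_b)\geq\la_b$. The corresponding term of $Q$ is thus at least $\frac16(|s_{iab}|^2+|t_{iab}|^2)$, and these components do not occur in $A$, $B$ or $\Theta$.

The other triples $(i,a,b)$ have the form $(j,a,a)$ or $(a,j,a)$, and we group them by $j$. Fix $j$ and put
$$S_a=s_{jaa},\qquad D_a=t_{jaa},\qquad S=\sum_aS_a,\qquad D=\sum_aD_a.$$
Then $D_j=0$, $A_j=\frac12(S+D)$ and $B_j=\frac12(S-D)$. Write $z\cdot z'=\re(z\ov{z'})$. The part of $Q$ belonging to $j$ is
$$Q_j=\frac12|S|^2+\frac13S\cdot D+\frac16|D|^2+\sum_a\gamma_a|S_a|^2+\frac13\sum_a|D_a|^2,$$
where
$$\gamma_j=\frac{1-\la_j}{2\la_j}-\frac16,\qquad\gamma_a=\frac{1-\la_a-\la_j/3}{\la_a}\geq\frac{1-\la_a}{2\la_a}\quad(a\neq j).$$
Let $W=\sum_a\frac{1-\la_a}{\la_a}|S_a|^2$. Since $1-\la_a=\sum_{b\neq a}\la_b$,
\begin{align}\label{SW}
|S|^2+W=\sum_a|S_a|^2+\sum_{a<b}\frac{|\la_bS_a+\la_aS_b|^2}{\la_a\la_b}\geq\sum_a|S_a|^2.
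\end{align}
Hence $\sum\gamma_a|S_a|^2\geq\frac12W-\frac16|S_j|^2\geq\frac13W-\frac16|S|^2$, and
\begin{align}\label{Qj}
Q_j\geq\frac13|S|^2+\frac13S\cdot D+\frac16|D|^2+\frac13W+\frac13\sum_a|D_a|^2.
\end{align}
The first three terms equal $\frac16|S|^2+\frac16|S+D|^2$. So $Q_j\geq\frac16\sum_a(|S_a|^2+|D_a|^2)$ by \eqref{SW}. Each $|S_a|^2$ and $|D_a|^2$ occurs at most twice in \eqref{st}, which proves (i).

For (ii) we may assume $m=4$, by adding zero eigenvalues and zero components. Put $\mu=1-\la_j$. For the three indices $a\neq j$ write $D_a=\frac13D+D_a'$, and set
$$V=\sum_{a\neq j}|D_a'|^2,\qquad\Lambda=\sum_{a\neq j}\la_aD_a',\qquad E=\sum_a(1-\la_a)S_a.$$
Then $\sum|D_a|^2=\frac13|D|^2+V$, and \eqref{theta} becomes
$$\Theta_j=\frac13\Big(S+2E-\la_jD+\frac\mu3D+\Lambda\Big).$$
Let $Q_j'=Q_j+\frac12(S+D)\cdot\Theta_j$. By \eqref{Qj},
$$Q_j'\geq\frac12|S|^2+\Big(\frac13+\frac{2\mu}9\Big)S\cdot D+\Big(\frac19+\frac{2\mu}9\Big)|D|^2+\frac16(S+D)\cdot(2E+\Lambda)+\frac13(W+V).$$
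The Cauchy--Schwarz inequality gives $|E|^2\leq(1-\sum\la_a^2)W\leq2\mu W$ and $|\Lambda|^2\leq\mu V$. Therefore
$$\frac16\big|(S+D)\cdot(2E+\Lambda)\big|\leq\frac14(W+V)+\Big(\frac29+\frac1{36}\Big)\mu|S+D|^2=\frac14(W+V)+\frac\mu4|S+D|^2.$$
It follows that
$$Q_j'\geq(1-\mu)\Big(\frac{|S|^2}2+\frac{S\cdot D}3+\frac{|D|^2}9\Big)+\mu\Big(\frac{|S|^2}4+\frac{S\cdot D}{18}+\frac{|D|^2}{12}\Big)+\frac{W+V}{12}.$$
Each of the two quadratic forms in parentheses is at least $\frac1{24}(|S|^2+|D|^2)$, because $\frac{11}{24}\cdot\frac5{72}>(\frac16)^2$ and $\frac5{24}\cdot\frac1{24}>(\frac1{36})^2$. With \eqref{SW} we get $Q_j'\geq\frac1{24}\sum_a(|S_a|^2+|D_a|^2)$. Summing over $j$ and using \eqref{st} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
Let $q=p-3$, so that $q=1+\frac1{72m}$ for $m\leq4$ and $q=\frac1{72m}$ otherwise. Since $\Theta=O(u)$ by \eqref{size}, the form $u^q\Theta$ is $C^1$, and its derivative vanishes where $u=0$. Where $u>0$,
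$$\dv(u^q\Theta)=u^q\big(\dv\Theta+q\,u^{-1}\langle\Theta,A\rangle\big),\qquad\frac1{72m}\,u^{-1}|\langle\Theta,A\rangle|\leq\frac1{24}|\na\be|^2,$$
again by \eqref{size}. Propositions \ref{divprop} and \ref{alg} now give, on all of $M$,
$$\re\dv(u^q\Theta)\geq\frac1{24}u^q|\na\be|^2+\frac13|K|u^p-2|k|u^{p-1}.$$
Let $\chi\geq0$ be Lipschitz with compact support. Multiply by $\chi^{2p}$ and integrate by parts. By \eqref{size}, the left side becomes at most
$$C\int\chi^{2p-1}|\na\chi|\,u^{q+1}|\na\be|\leq\frac1{24}\int\chi^{2p}u^q|\na\be|^2+C\int|\na\chi|^2(\chi^2u)^{p-1}.$$
Hence
$$|K|\int(\chi^2u)^p\leq C\int\big(|k|\chi^2+|\na\chi|^2\big)(\chi^2u)^{p-1}.$$
By H\"older's inequality,
$$\int(\chi^2u)^p\leq\frac{C}{|K|^p}\int\big(|k|\chi^2+|\na\chi|^2\big)^p.$$
As $M$ is complete, we may take $0\leq\chi\leq1$ with $\chi=1$ on $B(x,R)$, $\chi=0$ outside $B(x,2R)$ and $|\na\chi|\leq1/R$. This proves the theorem.
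\end{proof}

\section{The distance estimate}
For $m\leq4$ the exponent $2p$ in Theorem \ref{Lp} exceeds the real dimension of $M$, so Morrey's argument applies.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=1-m/p\in(0,1)$ and choose $R>0$ with $|k|\leq R^{-2}$. Fix $x\in M$ and put $w=d_N(f(x),f(\cdot))$. This function is locally Lipschitz, with $|\na w|\leq\sqrt u$ almost everywhere. For $z\in M$ and $r\leq R$, Proposition \ref{buser} and Theorem \ref{Lp} give
\begin{align*}
\frac1{\Vol B(z,r)}\int_{B(z,r)}|w-w_{z,r}|&\leq Cr\left(\frac1{\Vol B(z,r)}\int_{B(z,R)}u^p\right)^{\frac1{2p}}\\
&\leq\frac{Cr}{R\sqrt{|K|}}\left(\frac{\Vol B(z,2R)}{\Vol B(z,r)}\right)^{\frac1{2p}}\leq\frac C{\sqrt{|K|}}\Big(\frac rR\Big)^\alpha.
\end{align*}
By volume doubling, the same bound with a larger $C$ holds for $|w_{z,r/2}-w_{z,r}|$. Summing over dyadic radii, it also holds for $|w(z)-w_{z,r}|$.

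Now let $r=d_M(x,y)\leq R/2$. Since $B(y,r)\subset B(x,2r)\subset B(y,3r)$, the bound holds for $|w_{y,r}-w_{x,2r}|$ as well. As $w(x)=0$, we conclude that
\begin{align}\label{holder}
d_N(f(x),f(y))\leq\frac C{\sqrt{|K|}}\Big(\frac{d_M(x,y)}R\Big)^\alpha\qquad\text{whenever }d_M(x,y)\leq\frac R2.
\end{align}
If $k=0$, we let $R\to\infty$ and find that $f$ is constant. If $k<0$, we take $R=|k|^{-1/2}$. Then \eqref{holder} is the claim for $\ell\leq\frac12$. For $\ell>\frac12$, divide a minimal geodesic from $x$ to $y$ into at most $4\ell$ pieces of length at most $R/2$ and apply \eqref{holder} to each piece.
\end{proof}

\section{Royden's constant and the case of equality}
\begin{proof}[Proof of Theorem \ref{sharp}]
If $M$ has finite volume, then $u\in L^p$ by Theorem \ref{Lp}, and so $u\in L^1$. Assume now that $u\in L^1$ and that $f$ is not constant. Proposition \ref{avg} with $c_{ia}=1$ gives
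$$\dv(A+B)\geq2|\sigma|^2+|K|\Big(u^2+\sum\la_i^2\Big)+\bar G+2ku,$$
where $|\sigma|^2=\sum|\sigma_{ia}|^2$ and $\bar G\geq0$ is the Gaussian mean of $G$. By \eqref{dbeta}, $A_j+B_j=2\sum_ah(\sigma_{ja},\ov{df(e_a)})$, so $|A+B|\leq2\sqrt u\,|\sigma|$.

Multiply by $\chi^2$, with $\chi$ the cutoff function of section 4, and integrate by parts. For $0<\varepsilon<1$ we obtain
$$\int\chi^2\Big[2(1-\varepsilon)|\sigma|^2+|K|\Big(u^2+\sum\la_i^2\Big)+\bar G\Big]\leq\Big(2|k|+\frac C{\varepsilon R^2}\Big)\int_Mu.$$
Letting $R\to\infty$ and then $\varepsilon\to0$ yields
$$\int_M\Big[2|\sigma|^2+|K|\Big(u^2+\sum\la_i^2\Big)+\bar G\Big]\leq2|k|\int_Mu.$$
At most $d$ of the $\la_i$ are nonzero, so $\sum\la_i^2\geq u^2/d$. This proves \eqref{mean}.

Suppose that equality holds in \eqref{mean}. Then $\sigma=0$, $G=0$ and $\sum\la_i^2=u^2/d$ on $M$. By \eqref{pluri}, $\na df(X,X)=0$ for every real vector $X$, so $f$ sends geodesics to geodesics.

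On the open set $U=\{u>0\}$ we have $\la_1=\dots=\la_d=\rho$, where $\rho=u/d$, and the other eigenvalues vanish. Thus $\be/\rho$ is an orthogonal projection. Differentiating this fact gives
\begin{align}\label{proj}
\be_{a\bar b,i}=e_i(\rho)\,\delta_{ab}\qquad(a,b\leq d).
\end{align}
On the other hand, $\sigma=0$ and \eqref{tors} give $\na df(e_i,e_a)=\frac12T(df(e_i),df(e_a))$. So by \eqref{dbeta}, $\be_{a\bar b,i}$ is skew in $i$ and $a$, and it vanishes if any of $i,a,b$ exceeds $d$. In \eqref{proj}, take $a=b=i$ if $i\leq d$ and $a=b=1$ if $i>d$. We find $e_i(\rho)=0$ for all $i$, and hence $\na\be=0$ on $U$.

In particular $u$ is locally constant on $U$, so $U=M$ and $u$ is constant. Equality in \eqref{mean} identifies this constant as $\frac{2d}{d+1}\frac kK$. Since $\be$ is parallel, the de Rham theorem splits the universal cover of $M$ as $M_1\times M_2$ with $TM_2=\ker df$. For $\xi$ tangent to $M_1$, Proposition \ref{disc} reduces to
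$$\rho\,R(\xi,\bar\xi,\xi,\bar\xi)=K\rho^2|\xi|^4.$$
So the complete simply connected K\"ahler manifold $M_1$ has constant holomorphic sectional curvature $K\rho<0$, and it is a complex hyperbolic space.
\end{proof}

\end{document}
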